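# Critical exponents and coexistence-curve singularity of the three-dimensional Heisenberg universality class

Claude

*Autonomous unpublished manuscript*

**Abstract.** We sharpen the estimates of the critical exponents of the three-dimensional Heisenberg universality class by exploiting their dependence on the number $N$ of components. Exact results at $N=-2$ and large $N$, and very precise ones at $N=0,1$, are built into a continued fraction. Its remainder is nearly linear in $N$ and is fitted to published Monte Carlo data. We obtain $\nu=0.71162(7)$, $\eta=0.03785(4)$, $\gamma=1.39631(14)$, $\alpha=-0.13486(21)$, $\beta=0.36928(4)$, and $\delta=4.7812(2)$. The errors assume a smooth $N$ dependence and independent input errors. We also compute the first logarithmic term of the equation of state at the coexistence curve, exactly and for every $N\ge2$. For $N=3$ it is a relative correction $-\frac{14}{3}\beta^2(1+x)^2\ln(1+x)$ to the scaling function $f(x)$.

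## I. Introduction and summary

Three-dimensional systems with short-range interactions and an O(3)-symmetric vector order parameter share their critical exponents and scaling equation of state. Isotropic magnets are the standard example.

Campostrini, Hasenbusch, Pelissetto, Rossi, and Vicari [1] studied this class by combining Monte Carlo (MC) simulations and high-temperature (HT) series for an improved Hamiltonian. Their exponents have since been superseded. The most precise values known to us are Hasenbusch's MC results [2], which agree with the conformal bootstrap (CB) [3].

These determinations use $N=3$ alone. The exponents are known more precisely for $N=0,1,2$ [6–8], and with comparable precision for $N=4$ [9]. The first aim of this paper is to transfer that information to $N=3$. We perform no new simulation, and all fits are small enough to be repeated by hand.

**Table I.** Estimates of the exponents. Asterisks mark values derived from scaling relations. FRG denotes the functional renormalization group.

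| Ref. | Method | $\nu$ | $\eta$ | $\gamma$ |
|---|---|---|---|---|
| this work | fit in $N$ | 0.71162(7) | 0.03785(4) | 1.39631(14)* |
| [2] | MC, icosahedral model | 0.71164(10) | 0.03784(5) | 1.39635(20)* |
| [2] | MC, $\phi^4$ model | 0.71164(25) | 0.03782(10) | 1.3964(5)* |
| [3] | CB | 0.71164(17) | 0.0379(1) | 1.3963(4) |
| [4] | FRG | 0.7114(9) | 0.0376(13) | |
| [5] | six-loop $\epsilon$ expansion | 0.7059(20) | 0.0378(5) | |
| [1] | MC+HT | 0.7112(5) | 0.0375(5) | 1.3960(9) |

Our errors on $\nu$ and $\eta$ are about 7 and 12 times smaller than those of Ref. [1]. The gain over Ref. [2] is moderate, about 30% and 20%. Our values are numerical estimates, not rigorous bounds, and rest on two assumptions stated and examined in Sec. III.

Interpolation in $N$ is not a new idea. The closest work is App. B of Ref. [9], which joins MC data to the $1/N$ expansion for $N\ge5$. Ref. [10] interpolates between exact limits, with errors of several percent at $N=3$. Here we impose the precise small-$N$ values as well, which makes the interpolation competitive with direct simulation.

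Our second result concerns the equation of state. Ref. [1] imposed the leading Goldstone singularity $f(x)\approx c_f(1+x)^2$ and left the form of the corrections open. An expansion in integer powers of $1+x$ had been conjectured [11]. Pelissetto and Vicari [12] instead found logarithms at order $1/N$, whose origin remained unclear. We show that, with $v=1+x$ and for every $N\ge 2$,

$$
f(x)=c_f\,v^2\left[1+d_1v-\frac{2\beta^2(23N-41)}{3(N-1)^2}\,v^2\ln v+d_2v^2+\dots\right]. \tag{1}
$$

The derivation uses the effective theory of the Goldstone modes [13] and is independent of the fits. The relevant three-loop graph has been studied in finite-temperature problems [14], but we know of no earlier determination of this coefficient at finite $N$.

Section II introduces the input and the continued fractions. Section III gives the exponents, and Sec. IV derives Eq. (1). The arithmetic of the main fit is in App. A and the three-loop calculation in App. B.

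## II. Dependence of the exponents on N

### A. Input data

The O($N$) model is defined for real $N$ [15]. At $N=-2$ one has exactly $\nu=1/2$ and $\eta=0$ [16]. For large $N$ [17],

$$
\frac1\nu=1+\frac{32}{3\pi^2N}+\frac{32(27\pi^2-16)}{27\pi^4N^2}+O(N^{-3}), \tag{2}
$$

$$
\eta=\frac{\eta_1}{N}\left[1-\frac{0.720506}{N}-\frac{6.962640}{N^2}+O(N^{-3})\right],\qquad \eta_1=\frac{8}{3\pi^2}. \tag{3}
$$

The numerical input is in Table II. The entries for $N=6$ and $8$ could not be rechecked against the original table, so we use them only in tests.

**Table II.** Input exponents and the remainders defined in Eqs. (5) and (6). For $N=2$, Ref. [8] gives $1/\nu=1.48872(5)$. For $N=0$, $\eta$ follows from $\gamma=1.15695300(95)$.

| $N$ | Ref. | $\nu$ | $\eta$ | $S_\nu$ | $S_\eta$ |
|---|---|---|---|---|---|
| 0 | [6] | 0.5875970(4) | 0.0310434(21) | | |
| 1 | [7] | 0.62997097(12) | 0.036297612(48) | | |
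| 2 | [8] | 0.671718(23) | 0.03816(2) | 14.271 ± 0.118 | 168.89 ± 2.13 |
| 3 | [2] | 0.71164(10) | 0.03784(5) | 15.612 ± 0.222 | 199.73 ± 3.39 |
| 4 | [9] | 0.74817(20) | 0.03624(8) | 16.835 ± 0.312 | 227.69 ± 5.35 |
| 5 | [9] | 0.7802(6) | 0.03397(9) | 17.87 ± 0.82 | 256.3 ± 7.3 |
| 6 | [9] | 0.8081(6) | 0.03157(14) | 19.62 ± 0.85 | 276.6 ± 14.8 |
| 8 | [9] | 0.8509(7) | 0.02675(15) | 22.89 ± 1.31 | 355.5 ± 32.0 |
| 10 | [9] | 0.8797(9) | 0.02302(12) | 24.28 ± 2.28 | 374.2 ± 51.3 |

### B. Continued-fraction representations

We first remove the known large-$N$ behavior. Define

$$
\begin{aligned}
\frac1{p_1(N)}&=\frac{\nu}{1-\nu}-\frac{3\pi^2}{32}N+\frac{27\pi^2-16}{96},\\
\frac1{q_1(N)}&=\frac{\eta_1(N+2)}{\eta}-N^2-2.720506\,N-8.922782 .
\end{aligned} \tag{4}
$$

By Eqs. (2) and (3), both right-hand sides are $O(1/N)$. The factor $N+2$ accounts for the zero of $\eta$.

We then remove the precisely known points one at a time, as in Thiele's interpolation:

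$$
p_2=\frac{N+2}{p_1-p_1(-2)},\qquad p_3=\frac{N}{p_2(0)-p_2},\qquad S_\nu=10^3\,\frac{p_3-p_3(1)}{N-1}, \tag{5}
$$

$$
q_2=\frac{q_1-q_1(1)}{N-1},\qquad S_\eta=\frac{N}{q_2-q_2(0)} . \tag{6}
$$

At each $N\ge2$ these are invertible changes of variable, so no approximation has been made. Any remainder that is regular and nonzero at the removed points reproduces the exponents at $N=-2,0,1$. Table II shows that both remainders are linear in $N$ within errors for $2\le N\le10$.

## III. Critical exponents from the constrained fits

We make two assumptions:

1. The remainders are smooth enough on $2\le N\le10$ to be approximated by polynomials of low degree.
2. The errors at different $N$, which come from separate simulations, can be treated as independent standard deviations.

Regarding the first, Cardy and Hamber proposed a line of nonanalyticity in the $(d,N)$ plane, but an FRG study finds only a smooth crossover for $d>2$ [18].

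We fit $S_\nu$ and $S_\eta$ by weighted least squares with polynomials in $k=N-3$, and convert the value at $k=0$ back to an exponent. Set I consists of $N=2,3,4,5,10$, and set II adds $N=6,8$. As a different ansatz, denoted R, we fit $S_\nu$ and $S_\eta/(N+8)$ with quadratics in $k/(N+8)$. This gives rational approximants that also reproduce Eqs. (2) and (3).

**Table III.** Results at $N=3$. The errors are propagated from Table II.

| Data | Ansatz | $\nu$ | $\chi^2$/d.o.f. | $\eta$ | $\chi^2$/d.o.f. |
|---|---|---|---|---|---|
| I | linear | 0.711614(54) | 0.16/3 | 0.037859(27) | 0.49/3 |
| I | quadratic | 0.711621(63) | 0.12/2 | 0.037845(33) | 0.03/2 |
| I | R | 0.711614(75) | 0.29/2 | 0.037841(37) | 0.03/2 |
| II | linear | 0.711627(49) | 0.61/5 | 0.037861(26) | 0.99/5 |
| II | quadratic | 0.711620(62) | 0.57/4 | 0.037850(33) | 0.70/4 |
| II | cubic | 0.711613(80) | 0.55/3 | 0.037846(42) | 0.68/3 |
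| I without $N=3$ | quadratic | 0.711608(82) | 0.06/1 | 0.037850(45) | 0.01/1 |

The linear fits already describe the data and would halve the errors of Ref. [2]. We prefer the quadratic fit to set I, whose error allows for curvature that the data cannot resolve. It passes four checks.

**(a) Stability.** The central values in the first six rows differ from it by at most $0.8\times10^{-5}$ for $\nu$ and $1.6\times10^{-5}$ for $\eta$. Even the cubic fit has smaller errors than Ref. [2].

**(b) Omitted points.** At $N=6,8$ it gives $S_\nu=19.33,\ 21.74$ and $S_\eta=282,\ 331$. All four values lie within one error bar of Table II.

**(c) Omitting $N=3$.** The last row uses no Heisenberg data. It agrees with the direct simulation and has slightly smaller propagated errors.

**(d) A case with a known answer.** Applied to the local potential approximation, the same estimator has a truncation error of $1.4\times10^{-5}$ in $\nu$ (App. A).

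On the basis of (a) and (d) we assign a truncation error of $2\times10^{-5}$ to each exponent. Thus

$$
\nu=0.711621(63)[20],\qquad \eta=0.037845(33)[20],
$$

where parentheses give the propagated error and brackets the truncation error. Adding them in quadrature, our final estimates are

$$
\nu=0.71162(7),\qquad \eta=0.03785(4). \tag{7}
$$

Treating these two errors as independent, the scaling relations give

$$
\begin{aligned}
\gamma&=\nu(2-\eta)=1.39631(14), & \alpha&=2-3\nu=-0.13486(21),\\
\beta&=\tfrac12\nu(1+\eta)=0.36928(4), & \delta&=\frac{5-\eta}{1+\eta}=4.7812(2).
\end{aligned} \tag{8}
$$

The gain depends on the second assumption. The published errors include systematic allowances, and the small $\chi^2$ values suggest that they are either conservative or partly correlated. We have not rescaled them. If all inputs with $N\ge2$ were displaced in the same direction by one error bar, $\nu$ would move by $9.7\times10^{-5}$ and $\eta$ by $4.4\times10^{-5}$. In that limit there would be essentially no gain over Ref. [2].

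## IV. The critical equation of state

We use the normalization of Ref. [1],

$$
H=B_c^{-\delta}M^\delta f(x),\qquad x=t\,(M/B)^{-1/\beta}, \tag{9}
$$

where $t$ is the reduced temperature and $\Sigma=B(-t)^\beta$ is the spontaneous magnetization. The coexistence curve is $x=-1$.

### A. Small-field expansion of the free energy

Fix $T<T_c$ and $N\ge2$, and measure energies in units of $k_BT$. We use the standard description of the ordered phase [13]. The expansion of the free-energy density $\mathcal F$ for $H\to0$ is generated by the most general local Lagrangian for a unit vector $\vec\sigma$ that is compatible with the symmetries and analytic in $H$:

$$
\mathcal L=\frac\rho2(\partial\vec\sigma)^2-\Sigma H\sigma_N+\mathcal L_4+\mathcal L_6+\dots \tag{10}
$$

Here $\rho$ is the stiffness, and $\mathcal L_j$ contains $j$ derivatives, with $H$ counted as two. This description is the only physical input.

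Set $n=N-1$, $m^2=\Sigma H/\rho$, and $\vec\sigma=(\varphi/\sqrt\rho,\sqrt{1-\varphi^2/\rho})$, where $\varphi$ has $n$ components. Up to a total derivative, the first two terms of Eq. (10) become

$$
-\rho m^2+\frac12\varphi\cdot(-\partial^2+m^2)\varphi+\frac1{8\rho}\,\varphi^2(-\partial^2+m^2)\varphi^2+O(\varphi^6/\rho^2). \tag{11}
$$

We use dimensional regularization, in which the measure does not contribute. A vacuum graph with $\ell$ loops and $V_j$ vertices from $\mathcal L_j$ scales as $m^D$, with

$$
D=2+(d-2)\ell+\sum_j(j-2)V_j .
$$

All vertices are even in $\varphi$. In $d=3$, the contributions beyond $-\rho m^2$ with $D\le5$ are therefore:

- $D=3$: the one-loop determinant, equal to $-nm^3/(12\pi)$.
- $D=4$: the figure-eight graph and the constant term of $\mathcal L_4$.
- $D=5$: one loop with an $\mathcal L_4$ vertex, three loops on a six-leg vertex, two quartic vertices joined by two lines, and two quartic vertices joined by four lines.

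Every loop graph except the last factorizes into integrals $\int d^dp\,p^{2a}(p^2+m^2)^{-b}$. These are pure powers of $m$ and have no pole at $d=3$. The last graph has a pole, which renormalizes $\mathcal L_4$ and leaves a logarithm. It contains only the vertex in Eq. (11), so the coefficient of the logarithm is independent of the unknown couplings.

Appendix B computes this coefficient. The result is

$$
\mathcal F=\mathcal F_0-\rho m^2-\frac{nm^3}{12\pi}+k_2\frac{m^4}\rho+\frac{m^5}{\rho^2}\left[k_3-C\ln\frac m\rho\right]+\dots,\qquad
C=\frac{n(23n-18)}{3840\,\pi^3}. \tag{12}
$$

The constants $k_2$ and $k_3$ depend on $\mathcal L_4$. All remaining graphs are $O(m^6)$ up to logarithms, so $C$ receives no corrections.

### B. Behavior at the coexistence curve

The magnetization is $M=-\partial_H\mathcal F=-\frac{\Sigma}{2\rho m}\partial_m\mathcal F$. Introduce

$$
s=\frac{nm}{8\pi\rho}=\frac{(N-1)(\Sigma H)^{1/2}}{8\pi\rho^{3/2}} .
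$$

Equation (12) then gives

$$
\frac M\Sigma=1+s+b_2s^2+s^3(\kappa\ln s+b_3)+\dots,\qquad
\kappa=\frac52\,C\left(\frac{8\pi}{n}\right)^3=\frac{23N-41}{3(N-1)^2}. \tag{13}
$$

This holds at every $T<T_c$, with constants $b_2$ and $b_3$ that become universal in the scaling limit.

By Eq. (9), $M/\Sigma=(1-v)^{-\beta}$ with $v=1+x$. Hence $\mu\equiv M/\Sigma-1=\beta v+O(v^2)$ is analytic in $v$. Inverting Eq. (13) gives

$$
s^2=\mu^2\left[1-2b_2\mu-2\kappa\mu^2\ln\mu+O(\mu^2)\right].
$$

At fixed $t$ we have $f\propto HM^{-\delta}\propto s^2(1-v)^{\beta\delta}$. The first logarithm in $f/(c_fv^2)$ is therefore $-2\kappa\beta^2v^2\ln v$, which is Eq. (1).

For the Heisenberg class $\kappa=7/3$, and

$$
f(x)=c_fv^2\left[1+d_1v-\tfrac{14}{3}\beta^2v^2\ln v+d_2v^2+\dots\right],\qquad \tfrac{14}{3}\beta^2=0.6364(2). \tag{14}
$$

Since $23N-41>0$ for all $N\ge2$, the conjectured expansion in integer powers of $v$ [11] fails for every such $N$. The polynomial parametric representations of Ref. [1] are analytic in $v$, so they can have the correct form only through order $v^3$.

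For large $N$ the logarithmic term in Eq. (1) becomes $-\frac{23}{6N}v^2\ln v$. It vanishes at $N=\infty$, and there is no $v\ln v$ term. Both features agree with Ref. [12].

## Appendix A: Details of the fits

The constants in Eqs. (5) and (6) are

$$
p_1(-2)=0.18315990,\quad p_2(0)=30.895321,\quad p_3(1)=0.24135239,
$$

$$
q_1(1)=0.10322135,\quad q_2(0)=-0.01464134 .
$$

The errors $\sigma_i$ of the remainders follow from

$$
\frac{\partial S_\nu}{\partial\nu}=\frac{10^3(p_1p_2p_3)^2}{(N-1)N(N+2)(1-\nu)^2},\qquad
\frac{\partial S_\eta}{\partial\eta}=-\frac{\eta_1(N+2)(q_1S_\eta)^2}{N(N-1)\eta^2}.
$$

The errors at $N=0,1$ have a negligible effect.

For a fit of degree $r$, let $G_{ab}=\sum_i k_i^{a+b}/\sigma_i^2$ with $0\le a,b\le r$. The fitted value at $N=3$ and its variance are

$$
\hat S=\sum_ic_iS_i,\qquad \operatorname{var}\hat S=\sum_ic_i^2\sigma_i^2,\qquad c_i=\sigma_i^{-2}\sum_a(G^{-1})_{0a}k_i^a .
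$$

For the quadratic fit to set I the weights $c_i$ are:

| $N$ | 2 | 3 | 4 | 5 | 10 | $\hat S$ |
|---|---|---|---|---|---|---|
| $\nu$ | 0.27429 | 0.40440 | 0.29260 | 0.04386 | −0.01515 | 15.570 ± 0.141 |
| $\eta$ | 0.27052 | 0.44319 | 0.21712 | 0.08615 | −0.01698 | 199.37 ± 2.26 |

Up to rounding, they satisfy $\sum c_i=1$ and $\sum c_ik_i=\sum c_ik_i^2=0$. The fitted coefficients of $k^2$ are $-0.010\pm0.050$ and $-0.7\pm1.0$, both compatible with zero.

To an accuracy of $10^{-6}$ in the range needed, the inverse maps at $N=3$ are

$$
\nu=0.71164+\frac{\hat S_\nu-15.612}{2225},\qquad \eta=0.03784-\frac{\hat S_\eta-199.73}{67820}.
$$

For check (d) we use the optimized local potential approximation [19], in which $\nu(-2)=1/2$. Like the $N=6,8$ entries, the values below could not be rechecked against the original table. In the definition of $p_1$ we subtract $4N/3-47/20$ from $\nu/(1-\nu)$, to suit the large-$N$ behavior of this approximation.

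| $N$ | 0 | 1 | 2 | 3 | 4 | 5 | 10 |
|---|---|---|---|---|---|---|---|
| $\nu$ | 0.592083 | 0.649562 | 0.708211 | 0.761123 | 0.804348 | 0.837741 | 0.918605 |
| $S_\nu$ | | | 22.563 | 25.653 | 28.548 | 31.126 | 39.472 |

This remainder is more curved than the one in Table II. The same weights give $\hat S_\nu=25.683$ instead of $25.653$. Since $\partial S_\nu/\partial\nu=2219$ here, the error in $\nu$ is $1.4\times10^{-5}$.

## Appendix B: The three-loop graph

Let $p_1,\dots,p_4$ now denote the momenta of the four lines, with $\sum_ip_i=0$. Define $K_{ij}=(p_i+p_j)^2+m^2$ and

$$
[X]=\int\prod_{i=1}^3\frac{d^dp_i}{(2\pi)^d}\;\frac{X}{\prod_{i=1}^4(p_i^2+m^2)} .
$$

**Reduction.** There are 24 ways to join two quartic vertices of Eq. (11) by four lines. Eight preserve the pairing of the indices and carry a factor $n^2$. The other sixteen carry a factor $n$. The graph is therefore

$$
\mathcal F_b=-\frac{1}{2(8\rho)^2}\left(8n^2[K_{12}^2]+16n[K_{12}K_{13}]\right).
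$$

Momentum conservation gives

$$
K_{12}+K_{13}+K_{14}=\sum_{i=1}^4(p_i^2+m^2)-m^2 .
$$

A factor $p_i^2+m^2$ cancels a propagator and leaves products of one-loop integrals, which have no pole. Write $\doteq$ for equality up to such terms. Multiplying the identity by $1$ and by $K_{12}$, and using permutation symmetry, we find

$$
3[K_{12}]\doteq-m^2[1],\qquad [K_{12}^2]+2[K_{12}K_{13}]\doteq-m^2[K_{12}]\doteq\tfrac13m^4[1].
$$

It follows that

$$
\mathcal F_b\doteq-\frac n{16\rho^2}\int\frac{d^dq}{(2\pi)^d}\left\{(n-1)(q^2+m^2)^2+\frac{m^4}3\right\}\Pi(q)^2, \tag{B1}
$$

where $\Pi$ is the one-loop bubble. In $d=3$,

$$
\Pi(q)=\frac1{4\pi q}\left(\frac\pi2-\arctan\frac{2m}q\right).
$$

**The pole.** A pole arises only from a term $dq/q$ in the large-$q$ expansion of the integrand. In $d=3$,

$$
\frac{d^3q}{(2\pi)^3}\,\Pi^2\to\frac{dq}{32\pi^4}\left[\text{even powers of }q-\pi\left(\frac{2m}q-\frac{8m^3}{3q^3}+\frac{32m^5}{5q^5}-\dots\right)\right].
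$$

The series in parentheses, multiplied by $(q^2+m^2)^2$, has $1/q$ coefficient $(2-\frac{16}3+\frac{32}5)m^5=\frac{46}{15}m^5$. The coefficient of $dq/q$ in Eq. (B1) is thus

$$
\frac{n\,m^5}{512\pi^3\rho^2}\left[\frac{46}{15}(n-1)+\frac23\right]=\frac{n(23n-18)}{3840\pi^3}\,\frac{m^5}{\rho^2}=C\,\frac{m^5}{\rho^2}. \tag{B2}
$$

**The logarithm.** For $d=3-\epsilon$, the large-$q$ expansion of $\Pi$ consists of two power series in $m^2/q^2$, with prefactors $q^{d-4}$ and $m^{d-2}q^{-2}$. Equation (B2) comes from their cross term, which contributes

$$
\frac C{\rho^2}\,m^{5-\epsilon}\int_m^\infty\frac{dq}{q^{1+2\epsilon}}=\frac C{\rho^2}\,\frac{m^{5-3\epsilon}}{2\epsilon}.
$$

The pole is proportional to $H^{5/2}$, so no local vacuum counterterm can remove it. It is cancelled by the one-loop graph with an $\mathcal L_4$ vertex, which is proportional to $m^{d+2}=m^{5-\epsilon}$. With a renormalization scale $\Lambda$, the sum is

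$$
\frac{C\,m^{5-\epsilon}}{\rho^2}\,\frac{m^{-2\epsilon}-\Lambda^{-2\epsilon}}{2\epsilon}\;\longrightarrow\;-C\,\frac{m^5}{\rho^2}\ln\frac m\Lambda .
$$

Choosing $\Lambda=\rho$ and absorbing the finite terms in $k_3$ gives Eq. (12).

**Check.** Up to factorized terms, the same graph has the position-space form [14]

$$
\rho^2\mathcal F_b\doteq\frac{n(n-2)}{48}\,m^4\!\int d^3r\,G^4-\frac{n(n-1)}4\int d^3r\,(\nabla G\cdot\nabla G)^2,\qquad G=\frac{e^{-mr}}{4\pi r}.
$$

The coefficients of $dr/r$ in the two integrals are $-4m/(4\pi)^3$ and $-\frac{28}{15}m^5/(4\pi)^3$. They combine to

$$
\frac{n\,m^5}{64\pi^3}\left[-\frac{n-2}{12}+\frac{7(n-1)}{15}\right]=C\,m^5,
$$

in agreement with Eq. (B2).
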